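\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{theor}[propo]{Theorem}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ph}{\varphi}

\title{$(42_5)$ and $(45_5)$ configurations of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The existence problem for geometric $(n_k)$ configurations is now solved for $k=4$, and we turn to $k=5$.
We construct $(42_5)$ and $(45_5)$ configurations; the smallest example known so far had $48$ lines.
By gluing symmetric configurations at several places at once, we then show that geometric $(n_5)$ configurations exist for all $n\ge 80$. The previous bound was $166$.
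\end{abstract}

\maketitle

\section{Constructing and gluing configurations}

A \emph{geometric $(n_k)$ configuration} is a set of $n$ points and $n$ lines in the real projective plane with exactly $k$ of the points on each of the lines and exactly $k$ of the lines through each of the points. It is \emph{connected} if its incidence graph is. All configurations below are geometric.

For $k=5$ there are $5n$ incidences and only $4n-8$ parameters, so many incidences have to hold for a structural reason. Symmetry is the usual source of such reasons. We use it twice: to find small examples, and to make the conditions for gluing two examples dependent. Throughout, $\ph=(1+\sqrt5)/2$, and $[x,y]=x_1y_2-x_2y_1$ for $x,y\in\RR^2$.

Let $V,W$ be finite sets of nonzero vectors in $\RR^2$, taken up to sign, and let $D$ be a finite set of directions, each represented by a vector. Consider the points $(\pm v:1)$ for $v\in V$, the \emph{points at infinity} $(d:0)$ for $d\in D$, and the lines
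\[ L(w,\varepsilon)=\{(x:z)\mid [x,w]=\varepsilon z\}\qquad (w\in W,\ \varepsilon=\pm1\quad\text{or}\quad w\in D,\ \varepsilon=0). \]
The lines with $\varepsilon=0$ are the \emph{diameters}. Call $v\in V$ and $w\in W$ \emph{neighbours} if $|[v,w]|=1$. We obtain an $(n_5)$ configuration with $n=2|V|+|D|$ provided that
\begin{itemize}
\item every direction in $D$ contains exactly two elements of $V$ and two of $W$, and
\item every element of $V$ or $W$ has four neighbours if its direction is in $D$, and five otherwise.
\end{itemize}
We call such a configuration \emph{central}. Its \emph{directions} are those of the vectors in $V\cup W$. Exchanging $V$ and $W$ gives the dual configuration.

A line of a configuration has \emph{ratio} $\lambda>1$ if its five points are projectively equivalent to $\{\infty,\pm1,\pm\lambda\}$. Ratios of points are defined dually. Thus if $d\in D$ contains $v,\lambda v\in V$ and $w,\lambda'w\in W$, then the diameter $L(d,0)$ has ratio $\lambda$ and the point $(d:0)$ has ratio $\lambda'$.

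Our first source of examples is a puzzle in $\ZZ^2$. Two elements of $\ZZ^2$ are \emph{adjacent} if their difference is $\pm(1,2)$, $\pm(2,1)$ or $\pm(1,-1)$. A \emph{row} is the set of all $(i,j)\in\ZZ^2$ with $i=c$, or with $j=c$, or with $i-j=c$, for a fixed $c\in\ZZ$.

\begin{propo}\label{puzzle}
Let $S\subset\ZZ^2$ be finite and let $R$ be a set of rows, each containing exactly two elements of $S$. Assume that for every $s\in S$, the number of elements of $S$ adjacent to $s$ plus the number of rows in $R$ containing $s$ is five. Then the following points and lines, with all choices of signs, form a central $(n_5)$ configuration with $n=4|S|+2|R|$:
\[
\begin{array}{l|l|l}
 & \text{points} & \text{lines}\\ \hline
(i,j)\in S & (\pm\ph^i:\pm\ph^j:1) & (\pm\ph^{-i}:\pm\ph^{-j}:1)\\
\text{row } i=c & (\pm\ph^c:0:1) & (\pm\ph^{-c}:0:1)\\
\text{row } j=c & (0:\pm\ph^c:1) & (0:\pm\ph^{-c}:1)\\
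\text{row } i-j=c & (\pm\ph^c:1:0) & (\pm\ph^{-c}:1:0)
\end{array}
\]
Here a point lies on a line if their scalar product vanishes.
\end{propo}

\begin{proof}
Since $2\ph^{-2}<1$, the only solution of $\ph^{-p}+\ph^{-q}=1$ in integers $p\le q$ is $(1,2)$. Hence $\pm\ph^a\pm\ph^b+1$ vanishes for some choice of signs if and only if $a,b,0$ are three consecutive integers in some order, and then the choice is unique. So a point belonging to $s\in S$ lies on one line belonging to $s'\in S$ if $s,s'$ are adjacent, and on none otherwise. It lies on one of the two lines of a row if the row contains $s$, and on neither otherwise. This makes five lines.

A point belonging to a row lies on two lines for each of the two elements of $S$ in that row, on one of the two lines of the row itself, and on no other line. The count for lines is the same. The configuration is central, with $D$ consisting of the directions $(\pm\ph^c,1)$ for the rows $i-j=c$ in $R$.
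\end{proof}

\begin{remar}\label{rempuzzle}
\begin{enumerate}
\item If the two elements of $S$ in a row $i-j=c$ of $R$ differ by $(e,e)$ with $e>0$, then the two points and the two lines of this row have ratio $\ph^e$.
\item Suppose that $S$ is connected by adjacency together with the rows in $R$ of the first two kinds, and that some $s\in S$ lies in a row in $R$ of each of these two kinds. The lines of these two rows link the four points of $s$ to each other and, through the points of the rows, to the four lines of $s$. Hence the configuration is connected, and it stays connected when points at infinity are deleted.
\end{enumerate}
\end{remar}

The next lemma is a case of Gr\"unbaum's deleted union, see \cite[pp.~180--182]{G09} and \cite[Section 3.4]{BGP22}. We include the argument because we need to exclude additional incidences.

\begin{lemma}\label{one}
Let $\Cc$ and $\Cc'$ be connected $(n_5)$ and $(n'_5)$ configurations. If a point $p$ of $\Cc$ and a line $\ell$ of $\Cc'$ have the same ratio, then there is a connected $((n+n'-1)_5)$ configuration.
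\end{lemma}

\begin{proof}
Choose a projectivity $T_0$ with $p\notin T_0\ell$ which puts the five points of $\ell$ on the five lines through $p$. Then $T=gT_0h$ does the same whenever the projectivity $g$ fixes all lines through $p$ and $h$ fixes all points of $\ell$. The pairs $(g,h)$ form a Zariski open subset of $\RR^6$.

No other incidence between $\Cc$ and $T\Cc'$ holds identically. Indeed, $h$ moves a point off $\ell$ to a general position, and $g$ moves a point of $T_0\ell$ to a general position on its line through $p$. A line other than $\ell$ is turned by $h$ about its intersection with $\ell$, and the image of this intersection is moved by $g$. So choose $(g,h)$ general, and delete $p$ and $T\ell$ from $\Cc\cup T\Cc'$.

Every element now has five incidences. No point of $\Cc$ lies on a line of $T\Cc'$, so the two parts share no point and no line. Finally, counting incidences modulo five shows that each component of $\Cc\setminus\{p\}$ contains all five lines through $p$. Thus $\Cc\setminus\{p\}$ is connected, and so is the result.
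\end{proof}

Three such gluings at once would impose nine conditions on the eight parameters of a projectivity. For central configurations this can nevertheless be done, with one parameter to spare.

\begin{lemma}\label{many}
Let $\Cc$ and $\Cc'$ be central $(n_5)$ and $(n'_5)$ configurations, given by $V,W,D$ and $V',W',D'$. Let $d_1,\dots,d_r$, $r\ge1$, be all their common directions. Assume:
\begin{enumerate}
\item Each $d_i$ is in $D\cap D'$, and the two elements of $V'$ in this direction are $\mu_i$ times the two elements of $W$, where $\mu_i>0$.
\item There are independent linear forms $f,g$ on $\RR^2$ such that $f$ has no zero in $D$, $g$ has no zero in $D'$, and $|f(d_i)|=\mu_i|g(d_i)|$ for all $i$.
\end{enumerate}
Then there is an $((n+n'-r)_5)$ configuration. It is connected if $\Cc'$ is connected and $\Cc$ without its points at infinity is connected.
\end{lemma}

\begin{proof}
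Write $f=[b,\cdot\,]$; then $g(b)\ne0$. For $s\neq0$ we have mutually inverse projectivities
\begin{align*}
T_s(x:z)&=(x+szb: s\,g(x)),\\
T_s^{-1}(y:u)&=\bigl(s^2(g(b)y-g(y)b)+sub: s\,g(y)-u\bigr).
\end{align*}
Let $(x:z)$ be a point of $\Cc'$ with $z\in\{0,1\}$. Its image lies on the line $L(w,\varepsilon)$ of $\Cc$ if and only if
\[ [x,w]+s\,(zf(w)-\varepsilon g(x))=0 .\]
This holds for all $s$ exactly when $x$ and $w$ have the same direction $d_i$ and $zf(w)=\varepsilon g(x)$. The last equation means that either $z=\varepsilon=0$, or $z=1$, $\varepsilon=\pm1$ and $x=\pm\mu_iw$ with a sign determined by $\varepsilon$. So the incidences of this kind which hold for all $s$ match the five points on the diameter $L(d_i,0)$ of $\Cc'$ bijectively with the five lines of $\Cc$ through $(d_i:0)$, for each $i$.

Conversely, let $(y:u)$ be a point of $\Cc$ with $u\in\{0,1\}$. Since $[g(b)y-g(y)b,w]=-f(y)g(w)$, it lies on the image of the line $L(w,\varepsilon)$ of $\Cc'$ if and only if
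\[ -f(y)g(w)\,s^2+(uf(w)-\varepsilon g(y))\,s+\varepsilon u=0. \]
Suppose that this holds for all $s$. If $u=0$, then $f(y)\ne0$, so $g(w)=0$, hence $\varepsilon\ne0$ and $g(y)=0$. If $u=1$, then $\varepsilon=0$, so $g(w)\ne0$ and $f(y)=f(w)=0$. In both cases $f$ or $g$ vanishes on a common direction, which is impossible.

Choose $s$ outside a finite set, so that no further incidence occurs. From $\Cc\cup T_s\Cc'$ delete the $r$ points $(d_i:0)$ of $\Cc$ and the images of the $r$ diameters $L(d_i,0)$ of $\Cc'$. Each element which loses an incidence gains exactly one. The two parts are disjoint for the same reason as in Lemma \ref{one}. If $\Cc'$ is connected, then every component of the second part is attached to the first, which proves the last claim.
\end{proof}

\begin{remar}\label{use}
Before using Lemma \ref{many} we may apply any linear map of $\RR^2$ to $\Cc'$.
\begin{enumerate}
\item For $r=2$ it suffices that two points at infinity of $\Cc$ have the same ratios as two diameters of $\Cc'$. A general linear map matching these directions creates no further common direction. Take $g$ general and define $f$ by $f(d_1)=-\mu_1g(d_1)$, $f(d_2)=\mu_2g(d_2)$.
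\item For $r=3$ a check is needed. Given $d_1,d_2,d_3\in D$, let $\tau$ be the projective coordinate on directions with values $0,1,\infty$ at $d_1,d_2,d_3$. Let $E$ be the set of values of $\tau$ at the other directions of $\Cc$, and put
\[ \delta=(|[u_2,u_3]|:|[u_1,u_3]|:|[u_1,u_2]|), \]
where $u_i$ is the shorter element of $W$ in direction $d_i$. Define $\tau',E',\delta'$ in the same way from $d'_1,d'_2,d'_3\in D'$ and $V'$. We match $d_1,d_2,d_3$ with $d'_3,d'_2,d'_1$, in this order, assuming that the corresponding ratios agree. Then $\tau'=1/\tau$, and after scaling $\mu_i=\delta_i/\delta'_{4-i}$. If $\mu_2\ne\mu_3$, put
\[ \xi=\frac{\mu_1+\mu_2}{\mu_2-\mu_3},\qquad \zeta=-\frac{\mu_1}{\mu_3\xi},\qquad \frac fg=\mu_3\,\frac{\tau-\zeta}{\tau-1/\xi}. \]
This quotient takes the values $-\mu_1,\mu_2,\mu_3$ at $d_1,d_2,d_3$. Hence the lemma applies if
\begin{equation}\label{test}
1\notin E\cdot E',\qquad \zeta\notin E,\qquad \xi\notin E'.
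\end{equation}
\item In both lemmas, the remaining points of $\Cc$ keep their five lines and hence their ratios. So do the points of $\Cc'$ which are not on a deleted line.
\end{enumerate}
\end{remar}

\section{$(n_5)$ configurations of lines}

The earlier results closest to ours are the following.
\begin{enumerate}
\item[\cite{C18}] Cuntz constructed $(22_4)$ and $(26_4)$ configurations. This left $n=23$ as the last undecided case for $k=4$.
\item[\cite{L26}] Lu constructed $(23_4)$ configurations, one of which was found independently by Strinz. So $(n_4)$ configurations exist precisely for $n\ge18$, $n\ne19$.
\item[\cite{G09}, \cite{BN10}] There is a $(48_5)$ configuration, due to Berman. To our knowledge no smaller $(n_5)$ configuration has appeared.
\item[\cite{BF13}] There are $((8m)_5)$ configurations for $m\ge7$.
\item[\cite{BGP22}] Every $(n_k)$ configuration yields a $((2n-1)_k)$ configuration. There are $(n_5)$ configurations for all $n\ge166$.
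\item[\cite{BPo16}] There is no $(n_5)$ configuration with $n<27$, even with pseudolines.
\end{enumerate}
The group of sign changes in Proposition \ref{puzzle} is the group used for $k=4$ in \cite{L26}, and assembling configurations from incomplete pieces is the method of \cite{BP16}. Our result is:

\begin{theor}\label{main}
Geometric $(n_5)$ configurations exist for $n\in\{42,45,50,60,62,68,72,75,78\}$ and for all $n\ge80$.
\end{theor}

A number of these values between $48$ and $165$ were known before. We quote only the cases $n=95,96,112$ from the literature. In all other cases we construct a connected configuration. Decimals below are rounded, and they are used only to prove inequalities.

\subsection{$(42_5)$}\label{s42}

Apply all permutations and sign changes of the coordinates to
\[ (1:1:0),\qquad(\ph:1:0),\qquad(1:1:\ph),\qquad(\ph:\ph:1). \]
The resulting $6+12+12+12$ triples, taken both as points and as lines, form a $(42_5)$ configuration $\Cc_{42}$. It is self-polar and has octahedral symmetry. The four representatives lie on the following lines:
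\[
\begin{array}{c|lll}
(1:1:0) & (1:-1:0), & (1:-1:\pm\ph), & (\ph:-\ph:\pm1)\\
(\ph:1:0) & (1:-\ph:0), & (1:-\ph:\pm1), & (1:-\ph:\pm\ph)\\
(1:1:\ph) & (1:-1:0), & (\ph:0:-1),\ (0:\ph:-1), & (\ph:1:-\ph),\ (1:\ph:-\ph)\\
(\ph:\ph:1) & (1:-1:0), & (1:0:-\ph),\ (0:1:-\ph), & (\ph:-1:-1),\ (-1:\ph:-1)
\end{array}
\]
There are no other incidences, because $\Cc_{42}$ is the first of the following instances $\Cc_n$ of Proposition \ref{puzzle}. A subscript gives the number of adjacent elements.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r|p{7.6cm}|p{5.2cm}}
$n$ & $S$ & rows in $R$\\ \hline
$42$ & $\pm\{(1,0)_2,(0,1)_2,(1,1)_2\}$ & $i,\,j,\,i-j\in\{0,\pm1\}$\\ \hline
$62$ & $\pm\{(1,1)_4,(2,0)_2,(0,2)_2,(3,2)_3,(2,3)_3\}$ & $i,\,j\in\{0,\pm2\}$,\newline $i-j\in\{0,\pm1,\pm2\}$\\ \hline
$68$ & $\pm\{(1,-1)_5$, $(2,-2)_3$, $(2,1)_3$, $(1,2)_3$,\newline $(3,0)_3$, $(0,3)_3\}$ & $i,\,j\in\{0,\pm2\}$,\newline $i-j\in\{\pm1,\pm3\}$\\ \hline
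$72$ & $X\cup((3,-3)-X)$, where $X=\{(0,0)_5$, $(2,1)_2$,\newline $(1,2)_3$, $(-1,1)_3$, $(-2,-1)_3$, $(-1,-2)_2\}$ & $i,\,-j\in\{\pm1,2,4\}$,\newline $i-j\in\{\pm1,5,7\}$\\ \hline
$78$ & $\pm\{(1,-1)_5$, $(2,-2)_3$, $(2,1)_4$, $(1,2)_4$,\newline $(3,0)_3$, $(0,3)_3$, $(3,3)_2\}$ & $i,\,j\in\{0,\pm2,\pm3\}$,\newline $i-j=0$\\ \hline
$114$ & the orbits under $(i,j)\mapsto(j-i,-i)$ of\newline $(1,1)_2$, $(3,3)_4$, $(2,4)_2$, $(4,2)_2$, $(4,5)_3$, $(5,4)_3$ & $i,\,j,\,i-j\in\{0,\pm1,\pm2,\pm4\}$
\end{tabular}
\end{center}

\begin{remar}\label{ratios}
\begin{enumerate}
\item Remark \ref{rempuzzle}(2) applies to all six configurations.
\item By Remark \ref{rempuzzle}(1), $\Cc_{42}$ has four diameters of ratio $\ph$ and two of ratio $\ph^2$. Both $\Cc_{62}$ and $\Cc_{114}$ have at least two of ratio $\ph^2$, and all eight diameters of $\Cc_{68}$ and of $\Cc_{72}$ have ratio $\ph^3$. The same statements hold for the points at infinity.
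\item The line $\ph x+\ph y=z$ of $\Cc_{42}$ has ratio $\ph^3$, since $2\ph x/z-1$ takes the values $\infty,\pm1,\pm\ph^3$ at its points. The line $x+y=\ph z$ of $\Cc_{62}$ has ratio $\ph^3/\sqrt5$, since $2x/(\ph z)-1$ takes the values $\infty,\pm\sqrt5,\pm\ph^3$.
\end{enumerate}
\end{remar}

\subsection{$(45_5)$}\label{s45}

Write $e(\alpha)=(\cos\alpha,\sin\alpha)$. Let $t\in\{3,5,7\}$ and $\beta=\pi/t$. Define $\theta\in(\beta/2,\beta)$ by $\sin\theta=\sin\beta/\sqrt2$. Then $\sin(\beta+\theta)\sin(\beta-\theta)=\sin^2\theta$, so there is a $\lambda>1$ with
\[ \sin(\beta\pm\theta)=\lambda^{\pm1}\sin\theta. \]
Define $a,b>0$ by $\lambda b^2\sin2\beta=1$ and $\lambda ab\sin\theta=1$. Put
\[ V=W=\{a\,e(j\beta),\ \lambda a\,e(j\beta),\ b\,e(j\beta\pm\theta),\ \lambda b\,e(j\beta\pm\theta)\mid 0\le j<t\}, \]
and let $D$ consist of all $3t$ directions. We claim that this is a central $((15t)_5)$ configuration $\Cc_{15t}$. Up to dihedral symmetry there are four vectors, and they have the following neighbours:
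\[
\begin{array}{r|l}
a\,e(0) & b\,e(\pm(\beta+\theta)),\quad \lambda b\,e(\pm\theta)\\
\lambda a\,e(0) & b\,e(\pm\theta),\quad \lambda b\,e(\pm(\beta-\theta))\\
b\,e(\theta) & a\,e(-\beta),\quad \lambda a\,e(0),\quad \lambda b\,e(\theta\pm2\beta)\\
\lambda b\,e(\theta) & a\,e(0),\quad \lambda a\,e(\beta),\quad b\,e(\theta\pm2\beta)
\end{array}
\]
To exclude further neighbours we use these values:
\[
\begin{array}{c|cccc|l}
t&\lambda&\sin\beta&\sin2\beta&\lambda^{-1}\sin2\beta&|\sin(2\theta+j\beta)|,\ 0\le j<t\\ \hline
3&1.618&.866&.866&.535&.268,\ .701,\ .968\\
5&2.095&.588&.951&.454&.227,\ .389,\ .756,\ .856,\ .996\\
7&2.247&.434&.782&.348&.174,\ .271,\ .584,\ .661,\ .878,\ .921,\ .999
\end{array}
\]
Call the multiples of the $e(j\beta)$ vectors of the first kind, and the others vectors of the second kind. Two nonparallel vectors of the first kind satisfy $|[v,w]|\ge a^2\sin\beta=4\cos\beta/\lambda>1$. The $t$ numbers $|\sin(\theta+j\beta)|$ are distinct because $2\theta\notin\beta\ZZ$, so the list of neighbours of different kinds is complete. Finally, let $\gamma$ be the angle between two neighbours of the second kind. Then $\gamma\in\beta\ZZ$ or $\gamma\in\pm2\theta+\beta\ZZ$. As $\lambda\sin2\beta>1$, the number $|\sin\gamma|$ is $\sin2\beta$ or $\lambda^{-1}\sin2\beta$. By the table this forces $\gamma\equiv\pm2\beta$ modulo $\pi$, with lengths $b$ and $\lambda b$. This proves the claim.

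\begin{remar}\label{r45}
\begin{enumerate}
\item A line with $w=\lambda b\,e(\theta)$ has points on the diameters of angles $0$, $\beta$ and $\theta\pm2\beta$. By symmetry all diameters are linked, so $\Cc_{15t}$ is connected, also without its points at infinity.
\item For $t=3$ we have $\sin\theta=\sqrt6/4$ and $\lambda=\ph$. Thus all diameters and all points at infinity of $\Cc_{45}$ have ratio $\ph$, which allows us to glue $\Cc_{45}$ to $\Cc_{42}$.
\item The lines of $\Cc_{45}$ through the point $\lambda a\,e(0)$ have angles $0,\pm\theta,\pm(\beta-\theta)$. Their cotangents are $\infty,\pm\sqrt5/\sqrt3,\pm\ph^3/\sqrt3$, so this point has ratio $\ph^3/\sqrt5$.
\end{enumerate}
\end{remar}

\subsection{$(50_5)$, $(60_5)$ and $(80_5)$}\label{s50}

These configurations arise by adding diameters and points at infinity to $4$-configurations built from regular polygons. This is a known method, see \cite[Section 4.1]{G09}; we give coordinates because we need the ratios.

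Let $m$ be even and $\sigma_k=\sin(k\pi/m)$. The vectors $\rho\,e(k\pi/m)$ with $k$ even form a \emph{class of type A} and length $\rho$; those with $k$ odd form a class of \emph{type B}. We take for $V$ two classes of each type, with lengths denoted by $\rho$, for $W$ two classes of each type, with lengths $1/h$, and for $D$ all $m$ directions. Two vectors at angle $k\pi/m$ are neighbours if and only if $h/\rho=|\sigma_k|$. If $h/\rho=\sigma_k$ with $0<k<m/2$, where $k$ is even for equal types and odd for different types, then each vector has two neighbours in the other class.

Let $\{p,q\}=\{1,3\}$ and $\kappa=\sigma_2\sigma_4/(\sigma_1\sigma_3)$. We choose the classes as follows; the entries are the quotients $h/\rho$.
\[
\begin{array}{l|cccc}
 & h=\sigma_2\ (A)& h=\sigma_4\ (A)& h=\kappa\sigma_p\ (B)& h=\kappa\sigma_q\ (B)\\ \hline
\rho=1\ (A)&\sigma_2&\sigma_4&*&*\\
\rho=\kappa\ (A)&*&*&\sigma_p&\sigma_q\\
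\rho=\sigma_2/\sigma_p\ (B)&\sigma_p&*&*&\sigma_4\\
\rho=\sigma_4/\sigma_q\ (B)&*&\sigma_q&\sigma_2&*
\end{array}
\]
This is a central $((5m)_5)$ configuration if no entry $*$ is among the $\sigma_k$. That is so in the following three cases, where we list the entries $*$ row by row:
\[
\begin{array}{c|cc|l}
 & m&p& \\ \hline
\Cc_{50}&10&1&.691,\ 1.809,\ .263,\ .425,\ .500,\ .363,\ .500,\ 1.539\\
\widetilde\Cc_{50}&10&3&1.809,\ .691,\ .263,\ .425,\ 1.309,\ 2.490,\ .191,\ .225\\
\Cc_{80}&16&1&.487,\ 1.387,\ .153,\ .283,\ .360,\ .248,\ .301,\ 1.090
\end{array}
\]
For $m=10$ we have $\sigma_4/\sigma_2=\ph$ and $\sigma_3/\sigma_1=\ph^2$. So the points at infinity of types A and B have ratios $\ph$ and $\ph^2$. The diameters of type B have ratio $\ph$ in $\Cc_{50}$ and $\ph^3$ in $\widetilde\Cc_{50}$. We write $\Cc_{50}^*$ for the dual of $\Cc_{50}$.

For $m=12$ and $\lambda\in\{\ph,\ph^2\}$ we take
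\[ A:\ \rho\in\{1,\lambda\},\ h\in\{1/2,\lambda/2\},\qquad B:\ \rho\in\{2\sigma_5,2\lambda\sigma_5\},\ h\in\{\sigma_5,\lambda\sigma_5\}. \]
The quotients $h/\rho$ in which $\lambda$ cancels or does not occur are $\sigma_2$ for equal types, and $\sigma_5$ or $1/(4\sigma_5)=\sigma_1$ for different types. The other quotients lie outside $\QQ(\sqrt2,\sqrt3)$, which contains all $\sigma_k$. We obtain a central $(60_5)$ configuration $\Cc_{60}(\lambda)$ whose diameters and points at infinity all have ratio $\lambda$.

In each of these examples some line has points on two diameters whose angles differ by $\pi/m$. Together with their images under the dihedral group, these lines link all diameters. Hence the examples are connected, also without their points at infinity.

\subsection{$(n_5)$ for $n\ge80$}

We now complete the proof of Theorem \ref{main}, starting with $80\le n\le121$. The values $80$, $105$ and $114$ were obtained above.

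For each of the following pairs, $\Cc$ has two points at infinity and $\Cc'$ has two diameters of the stated ratio. Remark \ref{use}(1) and Lemma \ref{one} give the two values of $n$.
\[
\begin{array}{ll|c|l}
\Cc&\Cc'&\text{ratio}&n\\ \hline
\Cc_{42}&\Cc_{42}&\ph&82,\ 83\\
\Cc_{45}&\Cc_{42}&\ph&85,\ 86\\
\Cc_{45}&\Cc_{45}&\ph&88,\ 89\\
\Cc_{50}&\Cc_{42}&\ph&90,\ 91\\
\Cc_{50}&\Cc_{45}&\ph&93,\ 94\\
\Cc_{50}&\Cc_{50}&\ph&98,\ 99\\
\Cc_{60}(\ph)&\Cc_{42}&\ph&100,\ 101
\end{array}
\qquad
\begin{array}{ll|c|l}
\Cc&\Cc'&\text{ratio}&n\\ \hline
\Cc_{42}&\Cc_{62}&\ph^2&102,\ 103\\
\Cc_{60}(\ph)&\Cc_{45}&\ph&103,\ 104\\
\Cc_{60}(\ph)&\Cc_{50}&\ph&108,\ 109\\
\Cc_{50}&\Cc_{62}&\ph^2&110,\ 111\\
\Cc_{68}&\widetilde\Cc_{50}&\ph^3&116,\ 117\\
\Cc_{60}(\ph)&\Cc_{60}(\ph)&\ph&118,\ 119\\
\Cc_{60}(\ph^2)&\Cc_{62}&\ph^2&120,\ 121
\end{array}
\]
By Remarks \ref{ratios} and \ref{r45}, Lemma \ref{one} also applies to $(\Cc_{45},\Cc_{62})$ with ratio $\ph^3/\sqrt5$ and to $(\Cc_{72},\Cc_{42})$ with ratio $\ph^3$. This gives $n=106$ and $n=113$.

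Seven further values need $r=3$. We use the following triples of directions, given by vectors or by angles, with $\delta$ and $E$ as in Remark \ref{use}(2).
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|l|p{4.9cm}}
 & taken in & $d_1,d_2,d_3$ & $\delta$ & $E$\\ \hline
I & $\Cc_{42}$, $V=W$ & $(\ph,1),(-\ph,1),(-1,\ph)$ & $1:\sqrt5:2$ & $-.809$, $-.25$, $-.118$, $.309$, $2.118$\\
II & $\Cc_{45}$, $V=W$ & $\theta,\ \theta+120^\circ,\ -\theta$ & $\ph^{-1}:\sqrt5:2$ & $-.809$, $-.382$, $-.25$, $-.118$, $.095$, $.309$\\
III & $m=10$ & $\alpha,\ \alpha+36^\circ,\ \alpha+72^\circ$ & $1:\ph:1$ & $-3.236$, $-1.618$, $-1$, $-.618$, $-.309$, $.382$, $2.618$\\
IV & $W$ of $\Cc_{50}$ & $0^\circ,\ 90^\circ,\ 36^\circ$ & $\ph:\sqrt5:2$ & $-.809$, $.309$, $.5$, $.655$, $.809$, $1.309$, $2.118$\\
V & $W$ of $\Cc_{60}(\ph)$ & $15^\circ,\ 0^\circ,\ 30^\circ$ & $(2+\sqrt3):1:1$ & $1.366$, $1.577$, $1.732$, $1.866$, $2$, $2.155$, $2.366$, $2.732$, $3.732$\\
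VI & $\Cc_{68}$, $V=W$ & $(\ph,1),(-\ph,1),(-1,\ph)$ & $1:\sqrt5:2$ & $-2.618$, $-1.5$, $-1.155$, $-.809$, $-.595$, $-.5$, $-.382$, $-.25$, $.095$, $.167$, $.217$, $.309$, $.420$, $.5$, $.655$
\end{tabular}
\end{center}
The entries of $E$ are computed from $\tau(d)=[d,d_1][d_2,d_3]/([d,d_3][d_2,d_1])$. For I and VI this is $(x-\ph)/(2\ph x+2)$ at $d=(x,1)$, and the directions are $x=0,\infty,\pm\ph^c$ with $|c|\le1$ and $1\le|c|\le4$ respectively. In III we take $\alpha=0^\circ$ when the configuration plays the role of $\Cc$, and $\alpha=18^\circ$ when it plays the role of $\Cc'$.

In each of the following cases the ratios agree and \eqref{test} holds.
\[
\begin{array}{r|l|l|c|c|r|r}
n&\Cc&\Cc'&\text{ratios}&(\mu_1,\mu_2,\mu_3)&\zeta&\xi\\ \hline
81&\Cc_{42},\ \mathrm{I}&\Cc_{42},\ \mathrm{I}&\ph,\ph,\ph&(1/2,\ 1,\ 2)&.167&-1.500\\
84&\Cc_{45},\ \mathrm{II}&\Cc_{42},\ \mathrm{I}&\ph,\ph,\ph&(1/(2\ph),\ 1,\ 2)&.118&-1.309\\
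87&\Cc_{45},\ \mathrm{II}&\Cc_{45},\ \mathrm{II}&\ph,\ph,\ph&(1/(2\ph),\ 1,\ 2\ph)&.163&-.585\\
92&\Cc_{50},\ \mathrm{III}&\Cc_{45},\ \mathrm{II}&\ph,\ph,\ph&(1/2,\ \ph/\sqrt5,\ \ph)&.226&-1.368\\
97&\Cc_{50},\ \mathrm{IV}&\Cc_{50}^*,\ \mathrm{IV}&\ph,\ph^2,\ph&(\ph/2,\ 1,\ 2/\ph)&.085&-7.663\\
107&\Cc_{60}(\ph),\ \mathrm{V}&\Cc_{50},\ \mathrm{III}&\ph,\ph,\ph&(2+\sqrt3,\ 1/\ph,\ 1)&.328&-11.389\\
115&\Cc_{68},\ \mathrm{VI}&\widetilde\Cc_{50},\ \mathrm{III}&\ph^3,\ph^3,\ph^3&(1,\ \sqrt5/\ph,\ 2)&.130&-3.854
\end{array}
\]
The only values left between $80$ and $121$ are $95=2\cdot48-1$, $96=8\cdot12$ and $112=8\cdot14$, and these are covered by the results quoted at the beginning of this section.

Call $n$ \emph{good} if there is a connected $(n_5)$ configuration with a point of ratio $\ph$, $\ph^2$ or $\ph^3$. In each gluing above, $\Cc$ retains a point at infinity with such a ratio, and $\Cc_{114}$ has one too. By Remark \ref{use}(3), every $n$ with $81\le n\le121$ and $n\notin\{95,96,105,112\}$ is good.

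If $n$ is good, then so are $n+41$ and $n+49$. Indeed, $\Cc_{42}$ has lines of all three ratios, and $\Cc_{50}$, $\Cc_{50}^*$, $\widetilde\Cc_{50}$ have lines of ratio $\ph$, $\ph^2$, $\ph^3$ respectively. Hence Lemma \ref{one} applies. Each of these four configurations has at least five points at infinity with one of the three ratios, and at most one of them is on the deleted line.

Now let $n\ge122$. By induction, either $n-41$ is good or $n-41\in\{95,96,105,112\}$. In the second case $n-49\in\{87,88,97,104\}$ is good. So $n$ is good, and Theorem \ref{main} is proved. \qed

\begin{remar}
We have not determined all $n$ for which an $(n_5)$ configuration exists, and we do not know whether $42$ is the minimum. By \cite{BPo16} and Theorem \ref{main}, every undecided value satisfies $27\le n\le79$.
\end{remar}

\end{document}
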